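# Non-thermal Histories and the Survival of Small-Scale Dark Matter Perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A modulus-dominated era enhances dark matter (DM) perturbations by a factor $(k/k_{rh})^2$, where $k_{rh}$ is the horizon wavenumber at reheating. For DM produced by the modulus decay, this enhancement is usually taken to be erased by free streaming or by kinetic coupling to radiation. We follow linear perturbations analytically through gradual reheating and find that neither effect erases it. For collisionless DM with any decay momentum, the density contrast after reheating grows as $k^{1/2}$ at short wavelengths, and we obtain its coefficient. For slow decay products we replace the Gaussian cutoff by a strictly positive transfer function with explicit power-law bounds. For tightly coupled DM a $k^2$ mode remains. It changes sign as the annihilation cross section increases, and strong annihilation reduces it only logarithmically.

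## 1 Introduction

The small-scale matter power spectrum is one of the few possible probes of the universe before nucleosynthesis. If a modulus dominated at that time, sub-horizon perturbations grew linearly with the scale factor [1, 2]. Fan, Özsoy and Watson [1] asked whether DM made in the modulus decay retains this growth. They concluded that it is lost if the free-streaming length exceeds $k_{rh}^{-1}$, or if kinetic decoupling follows reheating. Both effects were described by a Gaussian cutoff.

In this paper we derive the damping from the equations of motion. Decays occur throughout the modulus era, so some particles are born early and are very slow by reheating. The fraction slow enough to keep a mode $k$ falls as $k^{-3/2}$, while the perturbation they carry grows as $k^2$. The net perturbation therefore increases with $k$. We also determine the perturbation left in DM that thermalizes and annihilates.

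Section 2 collects the properties of the background that we need, and Section 3 treats the modulus and radiation perturbations. Section 4 considers collisionless DM and Section 5 kinetically coupled DM. We conclude in Section 6. The longer estimates are in the appendices.

Several earlier papers are close to this one.

- Erickcek and Sigurdson [2] found the $k^2$ enhancement and imposed a Gaussian free-streaming cutoff.
- Miller, Erickcek and Murgia [3] computed the distribution of birth times and identified the slow, early-born particles. They judged this fraction too small to preserve the enhancement, but did not evolve the enhanced modes kinetically.
- Kaplinghat [5] solved the Boltzmann equation for decays during radiation domination and fitted a power-law suppression. There is no enhanced growth in that setting.
- The description of free streaming by the Fourier transform of the velocity distribution is standard, as is the associated integral equation [6–8].
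- Choi, Gong and Shin [4] showed that entropy injection creates an isocurvature mode which survives kinetic coupling. They treated thermal DM that has already frozen out, with no production from the decay. Section 5 builds on their mechanism and includes both production and annihilation.

To our knowledge, the results (12), (14), (17), (18), (22) and (23) are new.

## 2 Non-thermal Cosmologies

We use the model of [1, 2]. A pressureless modulus $\sigma$ decays at rate $\Gamma$ into a perfect radiation fluid and $b$ DM particles per decay. The DM does not affect the metric until the approach to matter-radiation equality. We take the modulus era to begin arbitrarily early and hold $g_*$ fixed.

### 2.1 Background Evolution

Define $a_{rh}$ by the early-time law $H=\Gamma(a/a_{rh})^{-3/2}$, and set $k_{rh}=a_{rh}\Gamma$. We use units with $\Gamma=a_{rh}=k_{rh}=1$. Dots and primes denote derivatives with respect to cosmic time $t$ and conformal time $\eta$, and $\mathcal H=aH$. Then

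$$H^2=\frac{e^{-t}}{a^3}+\frac{r}{a^4},\qquad \dot r=ae^{-t},\qquad r(0)=0. \tag{1}$$

The radiation fraction $\Omega=r/(a^4H^2)$ obeys

$$\dot\Omega=(1-\Omega)(1-H\Omega),\qquad \frac{d(H\Omega)}{d\ln a}=1-\frac52H\Omega-\Omega\Big(1-\frac{H\Omega}{2}\Big).$$

Initially $H\Omega=2/5$, and the second equation prevents it from exceeding this value. Hence $\Omega$ increases. Since $d\ln(a^{3/2}H)/dt=-H\Omega/2$, the quantity $a^{3/2}H$ decreases from 1.

The fraction of moduli that have decayed is $N=1-e^{-t}$, so

$$dN=a^{1/2}h(a)\,da,\qquad h\equiv\frac{e^{-t}}{a^{3/2}H},\qquad h(0)=1. \tag{2}$$

**The function $h$ decreases**, because $d\ln h/dt=-1+H\Omega/2<0$. Also $a\le(3t/2)^{2/3}$, which gives

$$r_\infty=\int a\,dN\le(3/2)^{2/3}\int_0^\infty t^{2/3}e^{-t}dt<6/5. \tag{3}$$

We will use the time variable $s=\int_1^t dt/a^2$. During radiation domination $s\simeq r_\infty^{-1/2}\ln a$. It saturates after equality, at about 15–25 for reheat temperatures in the MeV–GeV range.

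## 3 Cosmological Perturbations

In longitudinal gauge, with $Q=r'/r$, the perturbation equations are [1, 2]

$$\begin{aligned}
&\delta_\sigma'+\theta_\sigma-3\Phi'=-a\Phi,\qquad \theta_\sigma'+\mathcal H\theta_\sigma=k^2\Phi,\\
&\delta_r'+\tfrac43\theta_r-4\Phi'=Q(\delta_\sigma-\delta_r+\Phi),\\
&\theta_r'-k^2(\tfrac14\delta_r+\Phi)=Q(\tfrac34\theta_\sigma-\theta_r),\\
&k^2\Phi+3\mathcal H(\Phi'+\mathcal H\Phi)=-\tfrac32\mathcal H^2[(1-\Omega)\delta_\sigma+\Omega\delta_r].
\end{aligned}\tag{4}$$

We take the regular adiabatic solution, with $\Phi=\Phi_0$ and $\delta_\sigma=2\delta_r=-2\Phi_0$ initially.

The potential through reheating has been studied numerically in [2, 9]. Appendix A proves the limit that we need. On any finite time interval, $\Phi$, $\Phi'$ and $\delta_r$ are bounded uniformly in $k\geq1$. As $k\to\infty$,

$$\Phi\to\Phi_0\varphi,\quad \frac{\delta_\sigma}{k^2}\to-\Phi_0D,\quad \frac{\theta_\sigma}{k^2}\to\Phi_0D',\quad \frac{\theta_r}{k^2}\to-\frac34\Phi_0QD, \tag{5}$$

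where

$$(aD')'=a\varphi,\qquad \varphi=\frac{3e^{-t}D}{2a},\qquad \varphi(0)=1. \tag{6}$$

The growth rate $f=d\ln D/d\ln a$ satisfies

$$\frac{df}{d\ln a}=\tfrac32(1-\Omega)-f^2-\tfrac12(1-\Omega)f,$$

and starts as $f\simeq1-\Omega/4$. The right side is negative at $f=1$. It is positive at $f=1-\Omega$, which is a decreasing function. Thus $1-\Omega\le f\le1$, and $-2/5\le d\ln(D/a)/dt\le0$. It follows that

$$e^{-7t/5}\le\varphi\le e^{-t},\qquad I\equiv\int_0^\infty\varphi\,dt\in[5/7,\,1]. \tag{7}$$

At late times $D\simeq Is$. Perfectly cold DM therefore has $\delta_\chi\simeq-\Phi_0Ik^2s$, which is the enhancement found in [2].

## 4 Free Streaming and the Smallest Structures

### 4.1 Solution of the Boltzmann Equation

In this section the DM neither scatters nor annihilates. It is born isotropically with momentum $um_\chi$ in the modulus rest frame, and we write $\gamma=\sqrt{1+u^2}$.

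We count the particles born before a fixed time $t_1\gg1$, for example $t_1=100$, and put $a_1=a(t_1)$. This omits a fraction $e^{-t_1}$, including any particles still being born at the time of observation. Factors of $1-e^{-t_1}$ are not displayed.

Let $q$ be the comoving momentum per unit mass, with $\epsilon=\sqrt{q^2+a^2}$ and $v=q/\epsilon$. A particle born at conformal time $\tau$ has $q=ua(\tau)$. By (2), the momentum distribution is

$$\nu(q)=4\pi q^2f_0=u^{-3/2}q^{1/2}h(q/u),\qquad q<ua_1, \tag{8}$$

where at each time only the momenta already produced are occupied.

With $\mu=\hat{\mathbf k}\cdot\hat{\mathbf n}$, the linear Boltzmann equation [10] is

$$\delta f'+ik\mu v\,\delta f=-q\,\partial_qf_0\,(\Phi'-ik\mu\Phi/v)+\delta\mathcal S .$$

Here $\delta\mathcal S$ is the first-order part of the decay source, boosted by the modulus velocity $\mathbf V$:

$$\mathcal S=N'(1+\delta_\sigma+\Phi)\frac{\gamma a}{\epsilon}\,\frac{\delta_D(q-\epsilon\mathbf V\cdot\hat{\mathbf n}-ua)}{4\pi(ua)^2},\qquad \mathbf V\cdot\hat{\mathbf n}=-\frac{i\mu\theta_\sigma}{k}.$$

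For propagation from $\tilde\eta$ to the observation time $\eta$, define

$$R=\int_{\tilde\eta}^\eta v\,d\eta,\qquad A=\int_{\tilde\eta}^\eta\frac{d\eta}{\epsilon},\qquad B=\int_{\tilde\eta}^\eta\frac{v^2d\eta}{\epsilon}.$$

These satisfy $R=qA$ and $\partial_qR=A-B$.

Integrate along the trajectories and average over directions, using $\langle e^{-i\mu x}\rangle=j_0(x)$ and $\langle i\mu e^{-i\mu x}\rangle=j_1(x)$. The number density contrast is $\delta_\chi=\delta^{g}+\delta^{b}$, with

$$\delta^g=\int dq\,W(q)\int_{\tau(q)}^\eta d\tilde\eta\,K,\qquad W=2\nu-q\,\partial_q\nu,\qquad K=\Phi'j_0-\frac{k\Phi}{v}j_1, \tag{9}$$

$$\delta^b=\int dN\Big[(\delta_\sigma+\Phi)j_0-\theta_\sigma\epsilon\Big(Aj_0-B\,\frac{j_0-2j_2}{3}\Big)+\frac{K}{\mathcal H}\Big]_{\rm birth}. \tag{10}$$

All Bessel functions have argument $kR$. The derivative in $W$ includes the step of $\nu$ at $ua_1$. The middle term in (10) is $-(\theta_\sigma\epsilon/kq^2)\,\partial_q(q^2j_1)$, which comes from the boost. The last term comes from the moving edge of $f_0$ at $q=ua$.

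### 4.2 The Short-Wavelength Limit

Fix $u>0$ and an observation time with $a\ge16\gamma a_1$. Below, $C$ denotes constants independent of $k$ and $q$. Appendix B shows that $\delta^b=O(1)$ as $k\to\infty$, so it remains to evaluate $\delta^g$.

Let $Y(q)=\int_{\tau(q)}^\eta K\,d\tilde\eta$. We bound it in two ways.

First, $|j_1(x)|\le x/3$, $R\le q(s-\tilde s)$ and $\epsilon\le\gamma\tilde a$. The integral $\int\tilde a(s-\tilde s)\,d\tilde\eta$ converges at $\tilde\eta=0$, so $|Y|\le Ck^2$.

Second, $\partial_{\tilde\eta}j_0(kR)=kvj_1(kR)$, so

$$K=\Phi'j_0-(1+\tilde a^2/q^2)\,\Phi\,\partial_{\tilde\eta}j_0 .$$

One integration by parts, with $\Phi$ and $\Phi'$ bounded, gives $|Y|\le C/q^2$. Together,

$$|Y(q)|\le C\min(k^2,q^{-2}). \tag{11}$$

In particular, the step in $\nu$ contributes $O(1)$. In the rest of (9) set $q=y/k$:

$$k^{-1/2}\delta^g=\int dy\,\big[k^{1/2}W(y/k)\big]\big[k^{-2}Y(y/k)\big]+O(k^{-1/2}).$$

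The integrand is bounded by the integrable function $Cy^{1/2}\min(1,y^{-2})$. By (8), the first bracket tends to $\frac32u^{-3/2}y^{1/2}$. By (5), the second tends to

$$-\frac{\Phi_0}{y}\int_0^t d\tilde t\,\varphi(\tilde t)\,j_1\big(y(s-\tilde s)\big).$$

We may therefore pass to the limit and exchange the integrals. Using $\int_0^\infty x^{-1/2}j_1(x)\,dx=\frac23\sqrt{\pi/2}$, we obtain

$$\boxed{\;\delta_\chi=-\sqrt{\frac\pi2}\;\frac{\Phi_0}{u^{3/2}}\Big(\frac{k}{k_{rh}}\Big)^{1/2}\left[\int_0^t\frac{\varphi(\tilde t)\,d\tilde t}{\sqrt{s-\tilde s}}+o(1)\right],\qquad k\to\infty.\;} \tag{12}$$

The integral is positive by (7), and approaches $I/\sqrt s$ well after reheating. The result holds for every decay momentum, including relativistic ones.

### 4.3 The Transfer Function for Slow Decay Products

We next find the crossover from $k^2$ to $k^{1/2}$ in the Newtonian regime, $u\to0$ and $k\to\infty$ at fixed $ku$. Then $v=q/a$, $A=s-\tilde s$ and $B=0$, and we keep the terms proportional to $k^2$. We also drop the exponentially small $\varphi$ at $t>t_1$.

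Combine $\delta^g$ with the last term of (10) and integrate by parts in $q$. In the other terms use

$$[D+aD'(s-s_b)]_{t_b}=\int_0^{t_b}\varphi\,(s-\tilde s)\,d\tilde t,$$

which follows from (6). The subscript $b$ refers to birth. The result is

$$\delta_\chi=-\Phi_0k^2\int d\tilde t\,\varphi(\tilde t)(s-\tilde s)P(\tilde t),\qquad P=\int dN_b\,j_0\big(kua_b[s-\max(\tilde s,s_b)]\big). \tag{13}$$

Appendix C shows that, as $s\to\infty$ and uniformly in $ku$,

$$\boxed{\;\delta_\chi=-\Phi_0Ik^2s\,F(x)\,[1+o(1)],\qquad F(x)=\int dN\,j_0(xa),\qquad x=kus.\;} \tag{14}$$

Here $x$ is essentially the ratio $k/k_{fs}$ of [1, 2], and $F$ takes the place of their factor $e^{-x^2/2}$.

To bound $F$, let $S(z)=\int_0^z y^{-1/2}\sin y\,dy$. Inserting (2) and integrating by parts gives

$$F(x)=x^{-3/2}\int(-dh)\,S(xa)=\int dm(a)\,F_1(xa), \tag{15}$$

where

$$F_1(z)=\tfrac32z^{-3/2}S(z),\qquad dm=\tfrac23a^{3/2}(-dh).$$

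Since $h$ decreases, $m$ is a probability measure. Its mean is $\frac53r_\infty<2$ by (3).

The successive maxima of $S$ decrease and its successive minima increase. The inequality $\sin y\le4y(\pi-y)/\pi^2$ on $[0,\pi]$ gives $S\le S(\pi)\le\frac{16}{15}\sqrt\pi<2$. For $z\ge\pi$, Jensen's inequality with weight $\frac12\sin y$ gives

$$S(z)\ge S(2\pi)=\int_0^\pi\Big(\frac1{\sqrt y}-\frac1{\sqrt{y+\pi}}\Big)\sin y\,dy\ge2\Big(\sqrt{\tfrac2\pi}-\sqrt{\tfrac2{3\pi}}\Big)>\frac23 .$$

For $z\le\pi$, the bound $j_0(y)\ge1-y^2/6$ gives $F_1\ge1-z^2/14$. This concave function is at least the convex function $(1+z)^{-3/2}$ at both ends of $[0,\pi]$, and hence throughout. Therefore

$$F_1(z)\ge(1+z)^{-3/2}\quad\text{for all }z\ge0. \tag{16}$$

Apply Jensen's inequality to (15), and use $S(\infty)=\sqrt{\pi/2}$ for the limit:

$$\boxed{\;(1+2x)^{-3/2}\le F(x)\le\min(1,\,2x^{-3/2}),\qquad x^{3/2}F(x)\to\sqrt{\pi/2}.\;} \tag{17}$$

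The transfer function has no zeros and no exponential cutoff. Its tail reproduces (12).

### 4.4 Growth after Matter-Radiation Equality

One might worry that the fast particles later spoil the growth of the slow ones [3]. To include DM self-gravity, use $k^2\Phi=-4\pi Ga^2\rho_\chi\delta_\chi$ in the Newtonian force term. This gives Gilbert's equation [6],

$$\delta_\chi(s)=\delta^{f}(s)+\int^s d\tilde s\,\kappa(\tilde s)(s-\tilde s)F\big(ku(s-\tilde s)\big)\delta_\chi(\tilde s),\qquad\kappa=4\pi G\rho_\chi a^4,$$

where $\delta^f$ is the solution (13). We start the integral deep in the radiation era, when $\kappa$ is still negligible and (14) already fixes the sign of $\delta^f$.

The kernel is positive by (17), so all terms in the iterated solution have the same sign. We can thus obtain a lower bound by discarding contributions before any chosen time $s_0$, and by using $F(x)\ge(1+2x)^{-3/2}\ge e^{-3x}$. In each term the exponentials multiply to at least $e^{-3ku(s-s_0)}$. What remains is the series for cold DM, so

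$$|\delta_\chi(s)|\ge\Big[1+e^{-3ku(s-s_0)}\big(\mathcal C(s)-1\big)\Big]\min_{[s_0,s]}|\delta^f|. \tag{18}$$

Here $\mathcal C$ solves $d^2\mathcal C/ds^2=\kappa\,\mathcal C$ and starts from 1 with zero derivative at $s_0$.

Suppose that $\chi$ makes up all the matter, and choose $a_0=a_{eq}(1+k^2u^2)$. Since $s-s_0\le2(a_{eq}/r_\infty a_0)^{1/2}$, the exponent in (18) is bounded independently of $k$. During matter domination $\mathcal C$ grows as $a/a_0$. The tail therefore seeds a growing mode of order at least

$$|\delta^f|\,\frac{a}{a_{eq}(1+k^2u^2)}.$$

At $k\sim1/u$ this is of order $\Phi_0u^{-2}s^{-1/2}\,a/a_{eq}$. A Gaussian cutoff gives a maximum of order $\Phi_0u^{-2}s^{-1}\,a/a_{eq}$, at $k\sim1/(us)$. The enhanced range thus extends further in $k$ by a factor of order $s$.

As an illustration take $u=0.01$, $s=16$ and $k=50k_{rh}$, so that $x=8$. The Gaussian factor is $e^{-32}$. The leading term of (14), with the lower bounds (7) and (17), instead gives $|\delta_\chi|>400\,\Phi_0$. The asymptotic form of $F$ gives about $2\times10^3\,\Phi_0$. For comparison, cold DM in a thermal history has roughly $10\,\Phi_0\ln(a/a_{hor})\approx200\,\Phi_0$ on this scale.

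## 5 Kinetically Coupled Dark Matter with Annihilations

Now suppose that scattering keeps the DM nonrelativistic and enforces $\theta_\chi=\theta_r$ through reheating. As in [1], we take $\langle\sigma v\rangle$ constant and neglect thermal production. With $Z=\langle\sigma v\rangle n_\chi a^3$, the abundance obeys

$$\dot Z=\lambda e^{-t}-\frac{Z^2}{a^3},\qquad Z(0)=0,\qquad\lambda=\frac{3b\langle\sigma v\rangle m_p^2\Gamma}{m_\sigma}. \tag{19}$$

The branching and annihilation scenarios of [1] correspond to $\lambda\ll1$ and $\lambda\gg1$. The perturbed continuity equation is

$$\dot\delta_\chi+\frac{\theta_r}{a}-3\dot\Phi=\frac{\lambda e^{-t}}{Z}(\delta_\sigma-\delta_\chi+\Phi)-\frac{Z}{a^3}(\delta_\chi+\Phi).$$

By (5), $\delta_\chi/k^2\to-\Phi_0X(t)$ as $k\to\infty$, where

$$\frac{d(ZX)}{dt}=-\frac{2Z}{a^3}\,ZX+\Big(\lambda e^{-t}-\frac{3\dot r}{4r}Z\Big)D. \tag{20}$$

The two sources compete. Dense regions of the modulus produce more DM. They also heat the radiation, which flows outward and carries DM with it. The second effect is the one found in [4].

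With $\psi(t)=\exp(-\int_t^\infty Z\,dt/a^3)$, the amplitude left after reheating is

$$X_\infty(\lambda)=\frac1{Z_\infty}\int_0^\infty\psi^2\Big(\lambda e^{-t}-\frac{3\dot r}{4r}Z\Big)D\,dt. \tag{21}$$

As $\lambda\to0$ we have $Z/\lambda\to N$ and $\psi\to1$. The ratio $r/N$ is the mean birth scale factor under the weight $a^{1/2}h\,da$. Since $h$ decreases, this mean is at most $3a/5$, its value for constant $h$. Hence

$$X_\infty(0)=\int_0^\infty e^{-t}\Big(1-\frac{3aN}{4r}\Big)D\,dt\le-\frac14\int_0^\infty e^{-t}D\,dt<0. \tag{22}$$

In the opposite limit, Appendix D proves that

$$\boxed{\;X_\infty\sim\frac{D(t=\ln\lambda)}{2\ln\lambda}\sim\frac{I}{4\sqrt{r_\infty}}\,\frac{\ln\ln\lambda}{\ln\lambda}>0,\qquad\lambda\to\infty.\;} \tag{23}$$

To summarize, a perturbation proportional to $k^2$ survives in both scenarios. It is anticorrelated with the modulus density in the branching scenario and correlated with it in the annihilation scenario. Because (21) is continuous in $\lambda$, the leading term vanishes for at least one intermediate cross section.

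After kinetic decoupling this DM has thermal velocities. Their free streaming does give a Gaussian cutoff, at $k_{fs}\sim k_{kd}\sqrt{m_\chi/T_{kd}}/\ln(T_{kd}/T_{eq})$ [4]. The mode (21) matters only if $k_{fs}>k_{rh}$. This fails for the winos of [1], which have $T_{rh}>1$ GeV and $T_{kd}\approx10$ MeV. The absence of enhanced structure in that case stands, and is due to thermal motion.

## 6 Conclusions

Within linear theory, free streaming of modulus decay products turns the $k^2$ enhancement into a $k^{1/2}$ enhancement. For slow decay products we have found the whole transfer function at leading order in the logarithm $s$, and shown that its tail continues to grow after equality. Tight kinetic coupling leaves a $k^2$ mode whose sign depends on the annihilation strength.

The results have limits.

- The modulus becomes nonlinear for $k\gtrsim\Phi_0^{-1/2}k_{rh}$, about $200k_{rh}$ for the CMB amplitude. Within the linear range, the amplitude (12) for relativistic decay products remains below that of cold DM in a thermal history. An actual excess of structure requires slow decay products, roughly $u\lesssim$ a few times $10^{-2}$.
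- If the decays start at $a_i>0$, the tail ends at $x\sim a_{rh}/a_i$.
- We have treated the collisionless and tightly coupled limits, and have not computed halo abundances.

For slow decay products, estimates of microhalo formation that use a Gaussian cutoff should be repeated with $F$.

## Appendix A: The Short-Wavelength Limit of the Fluid Equations

Set $\Phi_0=1$ and work on a finite interval $0<\eta\le\eta_{max}$. Near the origin $a\simeq\eta^2/4$, $Q\simeq5/\eta$ and $\mathcal H^2\Omega=O(\eta)$.

Define $D_k$ by $(aD_k')'=a\Phi$ with $D_k=O(\eta^2)$. The modulus equations give

$$\theta_\sigma=k^2D_k',\qquad\delta_\sigma=-k^2D_k+d,\qquad d=3\Phi-5-\int_0^\eta a\Phi\,d\eta .$$

Introduce

$$z=\frac{\theta_r}{k^2}+\frac34QD_k,\qquad y=\frac{\delta_r}4+G,\qquad G=\Phi+\frac32QD_k'+\frac34(Q^2+Q')D_k .$$

The radiation equations become

$$z'=y-Qz,\qquad y'=-\frac{k^2}3z-Qy+J,\qquad J=Q\Big(G+\frac{d+\Phi}4\Big)+\Phi'+G'.$$

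Let $M(\eta)$ be the supremum of $|\Phi|+\eta|\Phi'|$ up to time $\eta$. Then $|G|\le CM$, $|J|\le CM/\eta$ and $Q\ge1/(C\eta)$, with constants independent of $k$.

The quantity $E=(y^2+k^2z^2/3)^{1/2}$ satisfies $E'\le-QE+|J|$. Its initial value is independent of $k$, because $z(0)=0$. Thus $E\le CM$, which gives $|\delta_r|\le CM$ and $|z|\le CM/k$.

The spatial Einstein equation is

$$a^{-3}(a^3\Phi')'=\mathcal H^2\Omega\,(\Phi+\delta_r/2).$$

It gives $|\Phi'|\le C\int_0^\eta M\,d\eta$, so $M\le1+C\int_0^\eta M\,d\eta$. Gronwall's inequality bounds $M$, and hence $\Phi'$ and $\delta_r$, uniformly in $k$.

The last equation of (4) now reads $\Phi=3e^{-t}D_k/(2a)+O((k\eta)^{-2})$. The functions $\Phi$ are uniformly bounded and equicontinuous, and every subsequential limit solves (6). That solution is unique, which proves (5).

## Appendix B: The Birth Terms

Let $R_b(\tau)$ be the distance travelled by a particle born at $\tau$, and put $v_*=u/\gamma$. Then $R_b'=-v_*+\mathcal Hq\,\partial_qR$.

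Write $\xi=\tilde a/a(\tau)$. Since $a^{3/2}H$ decreases, $\mathcal H(\tau)/\mathcal H(\tilde\eta)\ge\xi^{1/2}$. With $\zeta=\sqrt{u^2+\xi^2}\le\gamma\xi$ and $a\ge16\gamma a_1$,

$$\mathcal Hq\,\partial_qR\ge u\int_1^{16\gamma}\frac{\xi^{3/2}d\xi}{(u^2+\xi^2)^{3/2}}\ge\frac{u}{\sqrt\gamma}\int_\gamma^{16\gamma}\frac{d\zeta}{\zeta^{3/2}}=\frac32v_* .$$

Therefore $R_b'\ge v_*/2$ and $R_b\ge v_*\tau/2$.

We also have $R_b\le q(s-s_b)=O(\tau)$ and $|(q\partial_q)^nR|\le C_nR$. It follows that $R_b''=O(1/\tau)$. It also follows that $\epsilon A$ and $\epsilon B$ at birth are $O(\tau)$, with bounded derivatives.

By Appendix A, the terms of (10) proportional to $k^2$ have the form

$$k^2\int d\tau\,g(\tau)\,j(kR_b),\qquad g=O(\tau^4),\quad g'=O(\tau^3),$$

uniformly in $k$. Here $j$ is $j_0$ or $(j_0-2j_2)/3$. These functions have primitives $\mathrm{Si}(x)-\pi/2$ and $j_1(x)$, both bounded by $C/x$. One integration by parts bounds each term by

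$$C\left[\frac{|g|}{R_b'R_b}\Big|_{t_1}+\int\frac{|(g/R_b')'|}{R_b}\,d\tau\right]=O(1).$$

The remaining terms are bounded directly, using $|kj_1(kR_b)|\le C/\tau$ and $\mathcal H^{-1}=O(\tau)$. Thus $\delta^b=O(1)$.

## Appendix C: Uniformity of the Transfer Function

Take $s\ge2s(t_1)$ and $a\ge16a_1$. Fix $\tilde t\le t_1$, and put $\Delta=s-\max(\tilde s,s_b)$ and $y=a_b\Delta/s$. Then $P=\int dN_b\,j_0(xy)$.

For $t_b<\tilde t$ we have $dy/da_b=\Delta/s$. For $t_b>\tilde t$,

$$\frac{dy}{da_b}=\frac\Delta s\Big(1-\frac1\beta\Big),\qquad\beta=a_b^2H_b\Delta\ge\int_1^{16}\xi^{-3/2}d\xi=\frac32 .$$

So $y$ increases with birth time, and $dN_b=y^{1/2}g(y)\,dy$ with

$$g=h\,(s/\Delta)^{3/2}\times\begin{cases}1,&t_b<\tilde t,\\ \beta/(\beta-1),&t_b>\tilde t.\end{cases}$$

The first two factors are monotone and bounded. For the third, $d\beta/dt_b=H[(1-\Omega)\beta/2-1]$. Because $\Omega$ increases, every critical point of $\beta$ is a strict maximum, so there is at most one. The total variation of $g$, extended by zero beyond the last birth, is therefore bounded independently of $\tilde t$ and $s$.

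As in (15), $P=x^{-3/2}\int(-dg)\,S(xy)$. Hence $|P|\le C\min(1,x^{-3/2})$, and so $|P|\le CF(x)$ by (17). The proof of (17) did not use (14).

Now let $s\to\infty$ at fixed $\tilde t>0$, along any sequence of values of $x$. There are two cases.

1. If $x$ stays bounded, then $y\to a_b$ uniformly, so $P-F\to0$.
2. If $x\to\infty$, then $S(xy)\to\sqrt{\pi/2}$ uniformly away from $y=0$. Near $y=0$, $g$ is $h$ times a constant tending to 1, so its variation on a short interval is uniformly small. Thus $x^{3/2}P\to\sqrt{\pi/2}$.

Every sequence has a subsequence of one of these types, so $\sup_x|P/F-1|\to0$. Finally, $\varphi(1+|\tilde s|)$ is integrable, since $|\tilde s|=O(\tilde t^{-1/3})$ at the origin. Dominated convergence in (13) gives (14).

## Appendix D: The Limit of Strong Annihilation

Let $\ell=\ln\lambda$ and $w(t)=\int_t^\infty dt/a^3$. From (19),

$$\psi_w=-Z\psi,\qquad\psi_{ww}=\lambda a^3e^{-t}\psi,\qquad\psi|_{w=0}=1.$$

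Thus $\psi$ is positive, decreasing and convex in $w$. At late times $a\propto t^{1/2}$, so $\omega\equiv w/w(\ell)\simeq(\ell/t)^{1/2}$. In this variable $\psi_{\omega\omega}=U\psi$, with $U=\lambda a^3e^{-t}w(\ell)^2$.

Fix a small $\varepsilon>0$ and put $t_-=(1-2\varepsilon)\ell$. For $t\ge(1+\varepsilon)\ell$, $U\to0$ uniformly. For $t_-\le t\le(1-\varepsilon)\ell$, we have $U\ge\lambda^{\varepsilon/2}$ when $\lambda$ is large. Comparison with the constant-coefficient equation on this interval shows that $\psi$ and $\psi_\omega$ are smaller than any inverse power of $\lambda$ at $t_-$. By monotonicity the same holds for $t\le t_-$.

Since $\varepsilon$ is arbitrary, any limit of $\psi$ is linear for $\omega<1$ and zero for $\omega>1$. Convexity forces

$$\psi\to\max(1-\omega,0),\qquad|\psi_\omega|\le|\psi_\omega(0)|\to1,\qquad Z_\infty\sim1/w(\ell).$$

It also gives $\psi_\omega\to-1$ for $\omega<1$ and $\psi_\omega\to0$ for $\omega>1$.

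Differentiating (19) gives the identity

$$\frac{d}{dt}(\psi^2\dot Z)=\psi^2\Big(\frac{3HZ^2}{a^3}-\lambda e^{-t}\Big).$$

Integrate it from $t_-$ to infinity. The boundary term at $t_-$ is at most $\lambda\psi^2+\psi_w^2/a^3$ in magnitude, and is negligible. Using $3H\simeq3\omega^2/(2\ell)$,

$$\lambda\int\psi^2e^{-t}dt\sim\frac1{w(\ell)}\int_0^1\frac{3\omega^2}{2\ell}\,d\omega\sim\frac{Z_\infty}{2\ell}.$$

Times outside $[t_-,(1+\varepsilon)\ell]$ contribute only inverse powers of $\lambda$, even with an extra factor of $D$. Inside this interval $D/D(\ell)\to1$, since $D\sim I\ln t/(2\sqrt{r_\infty})$. The first term of (21) is therefore asymptotic to $D(\ell)/(2\ell)$.

In the second term, $\psi^2Z=\psi|\psi_w|$ is at most $Z_\infty$ everywhere and is negligible for $t\le t_-$. The integral $\int(\dot r/r)D\,dt$ converges. Its part with $t>t_-$ is $O(\lambda^{-1+3\varepsilon})$, because $\dot r=ae^{-t}$. The second term is thus negligible, which proves (23).

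## References

[1] J. Fan, O. Özsoy and S. Watson, "Non-thermal Histories and Implications for Structure Formation," Phys. Rev. D 90 (2014) 043536, arXiv:1405.7373.

[2] A. L. Erickcek and K. Sigurdson, "Reheating Effects in the Matter Power Spectrum and Implications for Substructure," Phys. Rev. D 84 (2011) 083503, arXiv:1106.0536.

[3] C. Miller, A. L. Erickcek and R. Murgia, "Constraining Nonthermal Dark Matter's Impact on the Matter Power Spectrum," arXiv:1908.10369.

[4] K.-Y. Choi, J.-O. Gong and C. S. Shin, "WIMP isocurvature perturbation and small scale structure," arXiv:1507.03871.

[5] M. Kaplinghat, "Dark Matter from Early Decays," arXiv:astro-ph/0507300.

[6] I. H. Gilbert, Astrophys. J. 144 (1966) 233.

[7] R. Brandenberger, N. Kaiser and N. Turok, Phys. Rev. D 36 (1987) 2242.

[8] M. A. Amin, M. S. Delos and M. Mirbabayi, "Structure Formation with Warm White Noise," arXiv:2503.20881.

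[9] K. Inomata, K. Kohri, T. Nakama and T. Terada, "Gravitational Waves Induced by Scalar Perturbations during a Gradual Transition from an Early Matter Era to the Radiation Era," arXiv:1904.12878.

[10] C.-P. Ma and E. Bertschinger, Astrophys. J. 455 (1995) 7, arXiv:astro-ph/9506072.
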